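\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Approximate Envy-Freeness\\ for Indivisible Items and Bad Cake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhaskar, Sricharan, and Vaish showed that doubly monotone indivisible items, together with an undesirable divisible resource (a \emph{bad cake}), admit an allocation that is envy-free for mixed resources (EFM). Their algorithm divides the cake among $n$ agents in $O(n^3)$ rounds, using a perfect partition oracle. We give a simpler proof in the same model, with at most $\binom n2+1$ rounds. Agents who envy nobody take cake until each is stopped by a tie. The order in which they stop yields a trade that frees one more agent from envy. The proof needs no addable sets, strongly connected components, or counting of envy edges, and it includes the underlying EF1 theorem for doubly monotone items. A separate short fixed-point argument shows that an EFM allocation exists in which every piece of cake is an interval.
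\end{abstract}

\section{Introduction}

Many division problems involve both objects that must be handed over whole and a burden that can be split, as when housemates share furniture, errands, and hours of cleaning. Envy cannot always be avoided with indivisible items, so one settles for \emph{envy-freeness up to one item} (EF1)~\cite{LMMS,Budish}. When a divisible burden, or \emph{bad cake}, is also present, \emph{envy-freeness for mixed resources} (EFM) further requires that whoever bears a cost from it envies nobody~\cite{Bei,BSV}.

Bhaskar, Sricharan, and Vaish~\cite{BSV} proved that an EFM allocation exists whenever the items are \emph{doubly monotone}, meaning that each agent regards each item consistently as a good or as a chore. They first compute an EF1 allocation of the items in polynomial time, and then distribute the cake in $O(n^3)$ rounds with a perfect partition oracle. Our aim is a simpler proof of this theorem, including its algorithmic guarantees.

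\emph{Trading first vs trading last}: Most of the work in~\cite{BSV} goes into ensuring that some group can always accept more cake. Before each round, cycles in a graph of envy and equality edges are resolved until none of a certain kind remains. An argument about strongly connected components then produces a ``sink addable set'' of agents. A further lemma identifies the unique maximal such set, and termination follows by tracking its size together with the number of envy edges.

We instead let the group run out. Call an agent \emph{content} if she envies nobody. The content agents take cake in equal shares. As soon as one of them is indifferent between her bundle and that of someone outside the group, she points to that agent and leaves. When the group is empty, the agents who were never in it point to their favorite bundles, and we trade along a cycle of pointers. A member of the group can point to another member only if the latter left earlier, so the cycle includes an outsider, who becomes content. This can happen at most $n$ times.

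\begin{example}[\textbf{Ties lead to a trade}]
Agent $a_i$ holds chore $c_i$, with the values below. The cake consists of six units, each of uniform value $-1$ to everyone.
\begin{center}
\begin{tabular}{c|ccc}
 & $c_1$ & $c_2$ & $c_3$\\ \hline
$a_1$ & $\mathbf{-1}$ & $-2$ & $-6$\\
$a_2$ & $-4$ & $\mathbf{-1}$ & $-2$\\
$a_3$ & $-1$ & $-6$ & $\mathbf{-5}$
\end{tabular}
\end{center}
Agents $a_1$ and $a_2$ are content. After each takes one unit, $a_2$ reaches a tie, points to $a_3$, and leaves. Agent $a_1$ takes one more unit, points to $a_2$, and leaves. The favorite bundle of $a_3$ is now held by $a_1$. Trading along $a_1\to a_2\to a_3\to a_1$ makes everyone content, and the last three units are shared equally.
\end{example}

\paragraph*{Our Contributions}
\begin{enumerate}
\item We reprove that doubly monotone items have an EF1 allocation computable in polynomial time (Theorem~\ref{thm:ef1}). Top trading handles both kinds of items: a good goes to the last cycle and a chore to the first. The chore step is that of~\cite{BSV}.
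\item Our main contribution is the argument above, which gives the EFM theorem with $\binom n2+1$ rounds in place of $O(n^3)$ (Theorem~\ref{thm:efm}). Its only measure of progress between trades is the number of content agents.
\item We give a second proof of existence that uses neither rounds nor perfect partitions for the cake, and in which each agent receives a single interval (Theorem~\ref{thm:connected}). The first two results do not depend on it.
\end{enumerate}

\section{Related Work}

For indivisible goods, Lipton et al.~\cite{LMMS} obtain EF1 by rotating bundles until someone is unenvied and giving her the next good. Aziz et al.~\cite{ACIW} restrict this step to the agents who like the item. Bhaskar et al.~\cite{BSV} observe that, for chores, the rotation should give its participants their favorite bundles. Section~\ref{sec:ef1} uses all three ideas and the goods-then-chores order of~\cite{BSV}. Its trading procedure is Gale's top trading cycles algorithm~\cite{SS}.

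For mixed resources, Bei et al.~\cite{Bei} introduced EFM and the method of perfectly dividing successive prefixes of the cake until a tie appears. Bhaskar et al.~\cite{BSV}, the closest work to ours, adapted this method and its addable sets to bad cake. We keep the prefix step and replace the structure around it. Recording a pointer when a constraint becomes tight is familiar from the Hungarian method~\cite{Kuhn}, and chains of ties also occur in recent envy-free protocols for divisible resources~\cite{Aziz,FH}. The different problem of additive items with a \emph{desirable} cake was settled by Aziz et al.~\cite{ALMS}. See~\cite{LLSW} for a survey of mixed models.

Without items, a bad cake has an envy-free division into intervals~\cite{Su}. Our proof of Theorem~\ref{thm:connected} follows a pattern of Gale~\cite{Gale}, in which a topological argument yields a doubly stochastic matrix and hence an assignment. To our knowledge, the version with items is new.

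\section{Preliminaries}

\paragraph*{Problem instance:}
There are agents $N=\{1,\dots,n\}$ and a set $M$ of $m$ items. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$, accessed by value queries. Valuations are \emph{doubly monotone}: we are given sets $G_i\subseteq M$ such that adding an item of $G_i$ (a \emph{good} for $i$) to a set never lowers $v_i$, and adding any other item (a \emph{chore} for $i$) never raises it. A \emph{common chore} belongs to no $G_i$.

The \emph{bad cake} is the interval $[0,1)$; omitting the worthless point $1$ is only a notational convenience. Agent $i$ has an integrable density $f_i\le0$ and values a measurable piece $C$ at $v_i(C)=\int_C f_i$.

\paragraph*{Allocation:}
An allocation $A$ consists of disjoint \emph{bundles} $A_k=M_k\cup C_k$, one per agent, where $M_k\subseteq M$ and $C_k$ is a piece of cake. We set $v_i(A_k)=v_i(M_k)+v_i(C_k)$. Allocations may be partial during an algorithm, but its output must assign all the resources under consideration.

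\paragraph*{Envy-freeness and its relaxations:}
Agent $i$ \emph{envies} $k$ if $v_i(A_k)>v_i(A_i)$. A \emph{favorite} of $i$ is a bundle of $A$ that maximizes $v_i$, and $i$ is \emph{content} if she holds one. She is \emph{EF1} if, for every bundle $B$ of $A$, some set $X$ of at most one item from $A_i\cup B$ satisfies
\begin{equation}\label{eq:ef1}
v_i(A_i\setminus X)\ \ge\ v_i(B\setminus X).
\end{equation}
The allocation is EF1 if every agent is.\footnote{For items alone, the definition in~\cite{BSV} asks for $|X|=1$ whenever $A_i\cup B\neq\emptyset$. This is equivalent here. If $X=\emptyset$ works, so does removing one of $i$'s chores from $A_i$ or one of her goods from $B$. If there is neither, every $X$ satisfies $v_i(A_i\setminus X)\ge v_i(\emptyset)\ge v_i(B\setminus X)$.}
It is \emph{EFM} if, in addition, $v_i(C_i)\ge0\ge v_i(C_k)$ whenever $i$ envies $k$. The second inequality always holds for bad cake, so an EF1 allocation in which envious agents hold no cake is EFM.

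\paragraph*{Trading along a cycle:}
Suppose each member of a nonempty group points to a member of that group, possibly herself. Following the pointers leads to a cycle, possibly of length one. To \emph{trade} along it is to give each agent on it the bundle of the agent she points to. Everyone else keeps her bundle.

\begin{lemma}[Bystanders]\label{lem:bystander}
Suppose the bundles are permuted, or enlarged by common chores or bad cake, or both, while agent $i$ keeps her bundle unchanged. If $i$ was content, she remains content. If she was EF1, she remains EF1.
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:ef1} does not depend on who owns $B$. With the same $X$, its left side is unchanged and its right side cannot increase. Being content is the case where $X=\emptyset$ for every $B$.
\end{proof}

\section{EF1 for Doubly Monotone Items}\label{sec:ef1}

We begin with the items alone. Algorithm~\ref{alg:items} first places those that someone regards as a good, and then the common chores.

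\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Doubly monotone items $M$}
\KwOut{An allocation $A$ of $M$}
$A\leftarrow(\emptyset,\dots,\emptyset)$\;
\For{each item $g\in\bigcup_i G_i$}{
  $S\leftarrow\{i: g\in G_i\}$\;
  \While{$S\neq\emptyset$}{
    Each $i\in S$ points to some $k\in S$ that maximizes $v_i(A_k)$\;
    Trade along a cycle and delete its agents from $S$\;
  }
  Give $g$ to an agent on the last cycle\;
}
\For{each common chore $c$}{
  Each agent points to the owner of one of her favorites\;
  Trade along a cycle, then give $c$ to an agent on it\;
}
\KwRet $A$\;
\caption{Top trading for goods and chores}
\label{alg:items}
\end{algorithm}

\begin{theorem}\label{thm:ef1}
Algorithm~\ref{alg:items} computes an EF1 allocation of doubly monotone items in polynomial time.
\end{theorem}
\begin{proof}
The first loop maintains a one-sided form of EF1: for every agent $i$ and bundle $B$,
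\[
v_i(A_i)\ge v_i(B\setminus X)\quad\text{for some $X\subseteq B$ with $|X|\le1$.}
\]
Nobody's utility falls in this loop, since an agent may point to herself and $g$ goes to an agent for whom it is a good. Trades leave the bundles intact. We therefore only need to check the new bundle $B\cup\{g\}$, where $B$ is the bundle that receives $g$. If $g\notin G_i$, the old $X$ still works for $i$. If $g\in G_i$, then $B$, which was traded last, was available when $i$ chose her bundle. Hence $X=\{g\}$ works.

In the second loop, a trade makes the agents on its cycle content, and the recipient of $c$ is then EF1 with $X=\{c\}$. In both steps, Lemma~\ref{lem:bystander} covers all other agents.

Each item requires at most $n$ trades, each found with $O(n^2)$ comparisons.
\end{proof}

\section{EFM for Mixed Resources}

\subsection{Preliminaries for the Divisible Resource}

\paragraph*{Perfect partition:}
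A partition of an interval $I$ into $s$ pieces is \emph{perfect} if every agent $i$ values every piece at $v_i(I)/s$. For every $I$ and $s\ge1$, there is such a partition into finite unions of intervals~\cite{Alon}. As in~\cite{Bei,BSV}, an oracle supplies it. We also use \emph{evaluation} queries, which return $v_i(I)$, and \emph{cut} queries, which, given $a$ and $t\ge0$, return the largest $x\in[a,1]$ with $v_i([a,x))\ge -t$.

\paragraph*{Safe extension:}
Let $E=(E_1,\dots,E_n)$ allocate all the items. A \emph{safe extension} of $E$ is obtained by permuting its bundles and distributing the whole cake among them, so that each agent $i$ either is content or holds exactly $E_i$. By Lemma~\ref{lem:bystander}, a safe extension of an EF1 allocation is EF1. Its envious agents hold no cake, so it is also EFM.

\subsection{An Algorithm for Bad Cake}

Algorithm~\ref{alg:cake} builds a safe extension. The unallocated cake is always $[a,1)$, and $S$ is the group currently taking cake. The group shares the longest prefix $[a,x)$ for which
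\begin{equation}\label{eq:prefix}
v_i(A_i)+\frac{v_i([a,x))}{|S|}\ \ge\ v_i(A_k)
\qquad\text{for all $i\in S$ and $k\in N\setminus S$.}
\end{equation}
An iteration of the outer loop is a \emph{phase}, and an iteration of the inner loop is a \emph{round}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An allocation $E$ of the items, and a bad cake}
\KwOut{A safe extension $A$ of $E$}
$A\leftarrow E$ and $a\leftarrow0$\;
\While{true}{
  $S\leftarrow$ the set of content agents\;
  \While{$S\neq\emptyset$}{
    $x\leftarrow$ the largest point of $[a,1]$ satisfying~\eqref{eq:prefix}\;
    Divide $[a,x)$ perfectly among the agents of $S$, and set $a\leftarrow x$\;
    \lIf{$a=1$}{\KwRet $A$}
    Choose $i\in S$ and $k\notin S$ with $v_i(A_i)=v_i(A_k)$\label{line:tie}\;
    Let $i$ point to $k$, and delete $i$ from $S$\;
  }
  Each agent without a pointer points to the owner of one of her favorites\;
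  Trade along a cycle, and erase all pointers\;
}
\caption{Share, drop out, and trade}
\label{alg:cake}
\end{algorithm}

A round may have $x=a$, in which case it only removes an agent from $S$. A phase in which nobody is content goes straight to its trade.

\begin{lemma}\label{lem:phase}
Let $H$ be the set of content agents at the start of a phase.
\begin{enumerate}
\item[(a)] Each round of the phase can be carried out and leaves every agent of $H$ content.
\item[(b)] If the phase reaches its trade, then everyone on the cycle is content afterwards, and the cycle contains an agent outside $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Inductively, the agents of $S\subseteq H$ are content when the round begins, so~\eqref{eq:prefix} holds at $x=a$. These finitely many inequalities are continuous in $x$. Hence a largest solution exists, and if it is less than $1$, some inequality is tight there. This supplies the pair in Line~\ref{line:tie}. The agents of $S$ do not come to envy one another, because the partition is perfect, and they envy nobody else by~\eqref{eq:prefix}. The agents of $H\setminus S$ stay content by Lemma~\ref{lem:bystander}.

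(b) When $i\in H$ points to $k$, the bundle $A_k$ ties with her own and is thus one of her favorites. Since $k\notin S$ and $S$ only shrinks, $A_k$ receives no more cake in this phase, while the other bundles can only get worse. So at the time of the trade every agent points to a favorite, and those on the cycle become content.

Finally, each agent of $H$ points either outside $H$ or to an agent who left $S$ before she did. No cycle can therefore lie within $H$.
\end{proof}

\begin{theorem}\label{thm:efm}
Every instance with doubly monotone items and bad cake has an EFM allocation. Algorithm~\ref{alg:items} followed by Algorithm~\ref{alg:cake} finds one in at most $\binom n2+1$ rounds, with at most one perfect partition per round and polynomially many other operations.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:phase}, an agent whose bundle changes in a step of Algorithm~\ref{alg:cake} is content after that step. Together with Lemma~\ref{lem:bystander}, this shows that a content agent stays content forever. By Lemma~\ref{lem:phase}(b), $|H|$ thus strictly increases from each phase to the next.

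A phase with $|H|<n$ has at most $|H|$ rounds. If $|H|=n$, then~\eqref{eq:prefix} is vacuous and the first round finishes the cake. The algorithm therefore stops after at most $n$ trades and
\[
0+1+\dots+(n-1)+1=\binom n2+1
\]
rounds. An agent who is not content at the end has never had her bundle changed. So the output is a safe extension of the EF1 allocation from Theorem~\ref{thm:ef1}, and hence is EFM.

When $S\ne N$, the point $x$ is the smallest answer to $|S|$ cut queries, one for each $i\in S$, with $t=|S|\,\bigl(v_i(A_i)-\max_{k\notin S}v_i(A_k)\bigr)$. The $n$ evaluations $v_i([a,x))$ then determine all new bundle values. Every round and every trade takes $O(n^2)$ further operations.
\end{proof}

\subsection{EFM with Connected Pieces}

Perfect partitions can scatter an agent's share over many intervals. If only existence is required, a single fixed point can replace both Algorithm~\ref{alg:cake} and the perfect partitions, and $n-1$ cuts suffice.

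\begin{theorem}\label{thm:connected}
Every allocation $E$ of the items has a safe extension in which each agent's piece of cake is a (possibly empty) interval. In particular, doubly monotone items and bad cake admit an EFM allocation of this form.
\end{theorem}

The proof is in Appendix~\ref{app:connected}.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:connected}}\label{app:connected}

We use two classical facts.
\begin{itemize}
\item \emph{Kakutani's theorem}~\cite{Kakutani}: Let $Z\subseteq\mathbb R^n$ be nonempty, compact, and convex. If $F$ maps points of $Z$ to nonempty convex subsets of $Z$ and has a closed graph, then $z\in F(z)$ for some $z$.
\item \emph{Birkhoff's theorem}~\cite{Birkhoff}: If every row and column of a nonnegative square matrix $D$ sums to $1$, then some permutation $\pi$ has $D_{i\pi(i)}>0$ for all $i$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
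Let $Z$ be the set of nonnegative row vectors in $\mathbb R^n$ with sum $n+1$. For $z\in Z$, put $y_k=\min\{z_k,1\}$. The numbers $z_k-y_k$ are nonnegative and sum to at least $1$. Cut the cake from left to right into half-open intervals $I_1(z),\dots,I_n(z)$ with lengths proportional to these numbers. The values $u_{ik}(z)=v_i(E_k\cup I_k(z))$ are continuous in $z$.

Let $\mathcal P(z)$ consist of the nonnegative $n\times n$ matrices $P$ with row sums $1$ such that $P_{ik}>0$ only if $u_{ik}(z)=\max_\ell u_{i\ell}(z)$. Define
\[
F(z)=\{\,z-y+yP : P\in\mathcal P(z)\,\}.
\]
In words, agent $i$ moves mass $y_i$ from coordinate $i$ to her favorites. Each $F(z)$ is a nonempty convex subset of $Z$. By continuity of the $u_{ik}$, the set $\{(z,P):z\in Z,\ P\in\mathcal P(z)\}$ is compact. The graph of $F$ is a continuous image of this set and is therefore closed. Kakutani's theorem gives $z$ and $P\in\mathcal P(z)$ with $yP=y$.

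Consider the nonnegative matrix
\[
D=\operatorname{diag}(y_1,\dots,y_n)\,P+\operatorname{diag}(1-y_1,\dots,1-y_n).
\]
Its rows sum to $1$, and so do its columns because $yP=y$. Choose a permutation $\pi$ with $D_{i\pi(i)}>0$ for all $i$, and give $E_{\pi(i)}\cup I_{\pi(i)}(z)$ to agent $i$. If $P_{i\pi(i)}>0$, she is content. Otherwise $\pi(i)=i$ and $y_i<1$. Then $z_i=y_i$, so $I_i(z)$ is empty and she holds exactly $E_i$.

This is a safe extension of $E$. Taking $E$ from Theorem~\ref{thm:ef1} makes it EFM.
\end{proof}

\end{document}
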